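\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathscr{G}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\zero}{\mathbf{0}}
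\newcommand{\pbar}{\overline{\mathbf{p}}}
\newcommand{\Bbar}{\overline{\mathbf{B}}}
\newcommand{\NE}{\widehat{\mathcal{NE}}_{0}}

\begin{document}

\title{Power Allocation with Rate Constraints:\\
Short Proofs of Existence, Uniqueness and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper revisits the game in which each user of a Gaussian
parallel interference channel seeks to reach a target rate with the least
power. Pang, Scutari, Facchinei and Wang proved that, under a P-matrix
condition, the game has an equilibrium and all its equilibria obey an explicit
bound. Their proof relies on degree theory for complementarity problems and on
recession analysis. We show that the waterfilling map sends the box defined by
their bound into itself, so that Brouwer's theorem applies directly. One
single-user estimate then gives their theorems on uniqueness and on the
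convergence of sequential and simultaneous iterative waterfilling, under a
weaker hypothesis. Their more general existence theorem follows by capping the
water levels. Brouwer's theorem is the only result used without proof.
\end{abstract}

\section{Introduction and Motivation}

When several links share a set of parallel subchannels and each receiver
treats the other transmissions as noise, the power that one link needs depends
on the power that the others spend. Without a central controller, power
allocation in such a system is a game.

In the most studied version, each user maximizes its rate within a power
budget \cite{YGC}. The strategy sets are then compact, and an equilibrium
exists by Brouwer's theorem and the continuity of waterfilling; see, e.g.,
\cite{LLM}. Uniqueness and convergence were obtained in \cite{LP} through
linear complementarity, and in \cite{SPB} by viewing waterfilling as a
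projection.

Pang, Scutari, Facchinei and Wang \cite{PSFW} analyzed the \emph{power
minimization game}, in which each user must attain a prescribed rate. Here the
strategy sets are unbounded and depend on the rivals' choices, and a
Generalized Nash Equilibrium (GNE) may fail to exist. Their main result
\cite[Theorem 5]{PSFW} gives a P-matrix condition for existence, together with
a bound on all equilibria. The proof rewrites the optimality conditions as a
nonlinear complementarity problem, applies a degree-theoretic theorem, and
controls a family of regularized problems by means of a noiseless game and an
asymptotic cone. For uniqueness and convergence
\cite[Theorems 9, 14 and 18]{PSFW}, they invert the multiuser map from powers
to rates and pass to a variational inequality.

Unboundedness has remained the obstacle in related games. Javan and Sharafat
\cite{JS} obtain existence for a different constraint, which confines all
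feasible powers to a box. Bacci et al.\ \cite{BBMS} keep the rate constraints.
They point out that Debreu's existence theorem is unavailable because best
responses are not uniformly bounded, and they impose a contraction condition
instead. Cost minimization with target utilities is also the subject of
\cite{ADY}, whose text we were unable to consult. We are not aware of a proof
of the theorems of \cite{PSFW} simpler than the original one.

Our contribution is a direct proof of these theorems at full strength. A best
response never places more than the whole target rate on one subchannel. The
waterfilling map $\WF$ is therefore dominated by a monotone affine map $\T$,
whose fixed point $\pbar$ is exactly the bound of \cite{PSFW}. Hence
\[
\zero\le\bp\le\pbar\quad\Longrightarrow\quad
\zero\le\WF(\bp)\le\T(\bp)\le\T(\pbar)=\pbar ,
\]
and Brouwer's theorem gives a GNE. No complementarity problem, regularization,
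noiseless game or limiting argument is involved. The estimate that makes $\WF$
continuous also yields uniqueness and the convergence of both algorithms,
without a variational inequality or a spectral analysis of matrix splittings.
A separate short argument proves the more general existence theorem
\cite[Theorem 23]{PSFW}.

Several ingredients are borrowed. On each subchannel, $\T$ is the power control
iteration of Foschini and Miljanic \cite{FM}, and the use of its monotonicity is
standard since Yates \cite{Yates}. The bound on the rate of one subchannel is
applied in \cite{PSFW} to equilibria; our step is to apply it to the best
response to an arbitrary profile. The inequality (\ref{eq:rates}) between rate
vectors, the splitting of the error into two terms and the scaling in the norm
(\ref{eq:norm}) are adapted from \cite[Appendix D]{PSFW}. Thus the existence
proofs take a different route from the original, whereas the uniqueness proof
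shortens and sharpens it.

Section \ref{sec:model} describes the game, Section \ref{sec:GNE} treats
existence and uniqueness, and Section \ref{sec:alg} treats the algorithms.
Section \ref{sec:concl} concludes. All proofs are in Appendices
\ref{app:WF}--\ref{app:conv}, and the main theorem needs only the first two.

\section{System Model and Problem Formulation}\label{sec:model}

We use the model of \cite{PSFW}. Logarithms are natural and
$x^{+}\triangleq\max(x,0)$. Inequalities, products, quotients, minima and
scalar functions of vectors are taken componentwise.

\subsection{System model}

The users are indexed by $\Omega\triangleq\{1,\dots,Q\}$ and the subchannels by
$\mathcal N\triangleq\{1,\dots,N\}$. On subchannel $k$, the gain from
transmitter $r$ to receiver $q$ is $|H_{qr}(k)|^{2}$, with $|H_{qq}(k)|^{2}>0$,
and the noise power at receiver $q$ is $\sigma_q^{2}(k)>0$. A power profile
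$\bp\ge\zero$ has entries $p_q(k)$. We write $\bp_q\triangleq(p_q(k))_{k}$ for
the powers of one user and $\bp(k)\triangleq(p_q(k))_{q}$ for the powers on one
subchannel. The normalized interference plus noise and the rate of user $q$ are
\begin{equation}\label{eq:I}
I_q(k,\bp)\triangleq
\frac{\sigma_q^{2}(k)+\sum_{r\ne q}|H_{qr}(k)|^{2}p_r(k)}{|H_{qq}(k)|^{2}},
\qquad
R_q(\bp)\triangleq\sum_{k=1}^{N}\log\left(1+\frac{p_q(k)}{I_q(k,\bp)}\right).
\end{equation}
The vector $\bI_q(\bp)\triangleq(I_q(k,\bp))_{k}$ is positive, affine and
nondecreasing in $\bp$, and it does not depend on $\bp_q$.

\subsection{Game theoretic formulation}

Fix target rates $R_1^{\star},\dots,R_Q^{\star}>0$. In the game $\G$, user $q$
takes the other users' powers as given and solves
\begin{equation}\label{eq:game}
\operatorname*{minimize}_{\bp_q\ge\zero}\ \sum_{k=1}^{N}p_q(k)
\qquad\text{subject to}\qquad R_q(\bp)\ge R_q^{\star}.
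\end{equation}

\begin{definition}
A profile $\bp^{\star}$ is a GNE of $\G$ if, for every $q$, the vector
$\bp_q^{\star}$ solves (\ref{eq:game}) when each user $r\neq q$ plays
$\bp_r^{\star}$.
\end{definition}

The next lemma contains all that we need about a single user. Its first
assertion is the classical waterfilling formula.

\begin{lemma}\label{lem:WF}
Fix $R>0$. For each positive $\ba\in\mathbb R^{N}$, the minimum of $\sum_k x_k$
subject to $\bx\ge\zero$ and $\sum_k\log(1+x_k/a_k)\ge R$ is attained at a
single point. This point is $\W_R(\ba)=((\lambda-a_k)^{+})_{k}$, where the water
level $\lambda>0$ is the one that makes the rate equal to $R$. For all positive
$\ba$ and $\bb$,
\begin{gather}
\zero\le\W_R(\ba)\le(e^{R}-1)\,\ba,\label{eq:size}\\[2pt]
\left\|\frac{\W_R(\ba)-\W_R(\bb)}{\bb}\right\|_2
\le(2e^{R}-1)\left\|\frac{\ba-\bb}{\min(\ba,\bb)}\right\|_2 .\label{eq:lip}
\end{gather}
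In particular, $\W_R$ is continuous.
\end{lemma}

\begin{proof}
Given in Appendix \ref{app:WF}.
\end{proof}

The equilibria of $\G$ are thus the fixed points of the continuous map
\[
\WF(\bp)\triangleq(\WF_q(\bp))_{q\in\Omega},\qquad
\WF_q(\bp)\triangleq\W_{R_q^{\star}}(\bI_q(\bp)).
\]
We ask in turn whether this map has a fixed point, whether it has only one, and
whether iteration finds it.

\section{Existence and Uniqueness of the Equilibrium}\label{sec:GNE}

\begin{definition}
A real square matrix is a \emph{Z-matrix} if it has no positive entry off the
diagonal, and a \emph{P-matrix} if all its principal minors are positive.
\end{definition}

\subsection{Existence}

For $k\in\mathcal N$, define $\bZ_k\in\mathbb R^{Q\times Q}$ and
$\bu(k)\in\mathbb R^{Q}$ by
\begin{equation}\label{eq:Z}
[\bZ_k]_{qr}\triangleq
\begin{cases}
|H_{qq}(k)|^{2}, & r=q,\\
-(e^{R_q^{\star}}-1)\,|H_{qr}(k)|^{2}, & r\ne q,
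\end{cases}
\qquad
u_q(k)\triangleq(e^{R_q^{\star}}-1)\,\sigma_q^{2}(k).
\end{equation}
The main theorem of Pang et al.\ reads as follows.

\begin{theorem}[{\cite[Theorem 5]{PSFW}}]\label{th:exist}
If every $\bZ_k$ is a P-matrix, then the set of equilibria of $\G$ is nonempty
and bounded. Each GNE $\bp^{\star}$ satisfies
\begin{equation}\label{eq:bound}
\bp^{\star}(k)\le\pbar(k)\triangleq\bZ_k^{-1}\bu(k),\qquad k\in\mathcal N .
\end{equation}
\end{theorem}

\begin{proof}
Given in Appendix \ref{app:exist}.
\end{proof}

\begin{remark}
The vector $\pbar(k)$ lists the powers that the users would need if all of them
sent all their data over subchannel $k$. Physically, $\pbar$ is a spectral mask
that enforces itself: as long as the other users respect it, no user has a
reason to exceed it.
\end{remark}

\subsection{Uniqueness}

With $\pbar$ as in (\ref{eq:bound}), the matrix $\Bbar$ of \cite{PSFW} is given
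by
\begin{equation}\label{eq:B}
[\Bbar]_{qr}\triangleq
\begin{cases}
e^{-R_q^{\star}}, & r=q,\\
-e^{R_q^{\star}}\,\widehat\beta_{qr}, & r\ne q,
\end{cases}
\qquad
\widehat\beta_{qr}\triangleq\max_{k\in\mathcal N}
\frac{|H_{qr}(k)|^{2}\,I_r(k,\pbar)}{\sigma_q^{2}(k)} .
\end{equation}
To a positive weight vector $\bw\in\mathbb R^{Q}$ we attach a norm on
$\mathbb R^{QN}$ and a constant:
\begin{equation}\label{eq:norm}
\|\bx\|_{\bw}\triangleq\max_{q\in\Omega}\frac1{w_q}
\left\|\frac{\bx_q}{\bI_q(\pbar)}\right\|_2,
\qquad
c_{\bw}\triangleq\max_{q\in\Omega}\frac{2e^{R_q^{\star}}-1}{w_q}
\sum_{r\ne q}\widehat\beta_{qr}\,w_r .
\end{equation}

\begin{theorem}\label{th:unique}
Let every $\bZ_k$ be a P-matrix.
\begin{enumerate}
\item[(a)] If $\Bbar$ is a P-matrix, then $c_{\bw}<1$ for some $\bw>\zero$.
\item[(b)] If $\bw>\zero$ and $c_{\bw}<1$, then $\G$ has exactly one GNE
$\bp^{\star}$, and
\begin{equation}\label{eq:contract}
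\|\WF(\bp)-\bp^{\star}\|_{\bw}\le c_{\bw}\,\|\bp-\bp^{\star}\|_{\bw}
\qquad\text{for all }\bp\ge\zero .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Given in Appendix \ref{app:unique}.
\end{proof}

\begin{remark}
Parts (a) and (b) together contain \cite[Theorem 9]{PSFW}, and the hypothesis of
(b) is less restrictive. For two users with a common target $R$ and
$\widehat\beta_{12}=\widehat\beta_{21}=\beta$, the P-property of $\Bbar$ means
$e^{2R}\beta<1$, whereas (b) requires only $(2e^{R}-1)\beta<1$.
\end{remark}

\subsection{On the conditions for existence}

Pang et al.\ deduce Theorem \ref{th:exist} from a more general criterion. Our
proof bypasses that criterion, but it too follows quickly from Brouwer's
theorem. Let $J_q(k,\bd)$ denote $I_q(k,\bd)$ with $\sigma_q^{2}(k)$ replaced by
zero. Let $\NE$ be the set of nonzero profiles $\bd\ge\zero$ for which there is
$\bv\in\mathbb R_+^{Q}$ such that, for all $q$ and $k$,
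\begin{equation}\label{eq:noiseless}
d_q(k)=\bigl(v_q-J_q(k,\bd)\bigr)^{+},
\qquad
\sum_{j:\,d_q(j)>0}\log\left(1+\frac{d_q(j)}{J_q(j,\bd)}\right)\le R_q^{\star}.
\end{equation}
A term with zero denominator counts as $+\infty$. The first relation is the
complementarity condition of \cite[Definition 20]{PSFW}, solved for $d_q(k)$.

\begin{theorem}[{\cite[Theorem 23]{PSFW}}]\label{th:general}
If $\NE=\emptyset$, then the set of equilibria of $\G$ is nonempty and bounded,
whatever the positive noise powers.
\end{theorem}

\begin{corollary}\label{cor:one}
The same conclusion holds if $\bZ_k$ is a P-matrix for at least one
$k\in\mathcal N$.
\end{corollary}

\begin{proof}
Both statements are proved in Appendix \ref{app:general}.
\end{proof}

The corollary is not stated in \cite{PSFW}, although for positive gains it can
also be extracted from Appendix A of that paper.

\section{Distributed Algorithms}\label{sec:alg}

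Assume throughout this section that every $\bZ_k$ is a P-matrix, and fix
$\bw>\zero$ with $c_{\bw}<1$. By Theorem \ref{th:unique}(a), this is possible
under the hypotheses of \cite[Theorems 14 and 18]{PSFW}, so the two theorems
below contain those results. Let $\bp^{\star}$ be the unique GNE. The starting
profile $\bp^{(0)}\ge\zero$ is arbitrary and need not lie below $\pbar$.

\subsection{Sequential iterative waterfilling}

The users take turns in a fixed cyclic order. If step $n$ belongs to user $q$,
then $\bp_q^{(n+1)}=\WF_q(\bp^{(n)})$ and $\bp_r^{(n+1)}=\bp_r^{(n)}$ for
$r\ne q$.

\begin{theorem}\label{th:seq}
The sequential algorithm converges linearly to $\bp^{\star}$. Its error never
increases, and
\[
\|\bp^{(n+Q)}-\bp^{\star}\|_{\bw}\le c_{\bw}\,\|\bp^{(n)}-\bp^{\star}\|_{\bw},
\qquad n\ge0 .
\]
\end{theorem}

\begin{proof}
Given in Appendix \ref{app:conv}.
\end{proof}

The rate is measured per round of $Q$ updates, as it is in the error recursion
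of \cite[Appendix F.2]{PSFW}. A single update may leave the profile unchanged.

\subsection{Simultaneous iterative waterfilling}

Now all users respond at once, so that $\bp^{(n+1)}=\WF(\bp^{(n)})$.

\begin{theorem}\label{th:sim}
The simultaneous algorithm converges linearly to $\bp^{\star}$:
\[
\|\bp^{(n+1)}-\bp^{\star}\|_{\bw}\le c_{\bw}\,\|\bp^{(n)}-\bp^{\star}\|_{\bw},
\qquad n\ge0 .
\]
\end{theorem}

\begin{proof}
Given in Appendix \ref{app:conv}.
\end{proof}

\section{Conclusions}\label{sec:concl}

The existence, uniqueness and convergence theorems of \cite{PSFW} rest on two
inequalities for a single user. The size bound (\ref{eq:size}) produces a box
that is invariant under best responses, even though the strategy sets are
unbounded. The sensitivity bound (\ref{eq:lip}) shows that best responses are
continuous and, under weak interference, move every profile towards the
equilibrium. Since one weakly coupled subchannel already guarantees existence,
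it would be interesting to know how far the uniqueness condition, which takes
the worst case over all subchannels, can be relaxed.

\appendix

\section{Proof of Lemma \ref{lem:WF}}\label{app:WF}

The function $\lambda\mapsto\sum_k(\log\lambda-\log a_k)^{+}$ is continuous,
vanishes for $\lambda\le\min_k a_k$, and then increases strictly to infinity. It
therefore equals $R$ at exactly one $\lambda$. For this $\lambda$, put
\[
r_k\triangleq(\log\lambda-\log a_k)^{+},\qquad
\W_R(\ba)\triangleq\bigl((\lambda-a_k)^{+}\bigr)_k=(e^{\br}-1)\,\ba .
\]
The rate of $\W_R(\ba)$ is $\sum_k r_k=R$. Hence $0\le r_k\le R$, which proves
(\ref{eq:size}).

The strictly convex function $x\mapsto x-\lambda\log(1+x/a_k)$ has
$(\lambda-a_k)^{+}$ as its only minimizer on $[0,\infty)$. Summing over $k$, we
see that every feasible $\bx\ne\W_R(\ba)$ satisfies
\[
\sum_k x_k-\sum_k(\lambda-a_k)^{+}
>\lambda\Bigl(\sum_k\log(1+x_k/a_k)-R\Bigr)\ge0 .
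\]
So $\W_R(\ba)$ is the unique solution.

To prove (\ref{eq:lip}), let $\mu$ and $\bs$ be the water level and the rate
vector for $\bb$, and put
$\delta\triangleq\|(\ba-\bb)/\min(\ba,\bb)\|_2$. Since
$(x^{+}-y^{+})^{2}\le(x^{+}-y^{+})(x-y)$ for all real $x$ and $y$,
\[
\|\br-\bs\|_2^{2}\le
(\log\lambda-\log\mu)\sum_k(r_k-s_k)+\sum_k(r_k-s_k)(\log b_k-\log a_k).
\]
The first sum is $R-R=0$. The Cauchy--Schwarz inequality and the mean value
theorem give
\begin{equation}\label{eq:rates}
\|\br-\bs\|_2\le\|\log\ba-\log\bb\|_2\le\delta .
\end{equation}
Finally,
\[
\frac{\W_R(\ba)-\W_R(\bb)}{\bb}
=(e^{\br}-e^{\bs})+(e^{\br}-1)\,\frac{\ba-\bb}{\bb}.
\]
All entries of $\br$ and $\bs$ lie in $[0,R]$. So the first term has norm at
most $e^{R}\delta$ by (\ref{eq:rates}), and the second has norm at most
$(e^{R}-1)\delta$.\qed

\section{Proof of Theorem \ref{th:exist}}\label{app:exist}

\subsection{Two classical facts}

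Brouwer's theorem \cite{Brouwer} states that a continuous map of a nonempty
compact convex subset of $\mathbb R^{n}$ into itself has a fixed point. We also
use a standard property of matrices \cite{FP}, and we include its usual proof.

\begin{lemma}\label{lem:M}
If $\mathbf A$ is both a Z-matrix and a P-matrix, then $\mathbf A\bx\ge\zero$
implies $\bx\ge\zero$.
\end{lemma}

\begin{proof}
We use induction on the order of $\mathbf A$, order one being clear. Write
\[
\mathbf A=\begin{pmatrix}\alpha&-\mathbf f^{T}\\-\mathbf g&\mathbf D\end{pmatrix},
\qquad \bx=\begin{pmatrix}\xi\\ \by\end{pmatrix},
\qquad \alpha>0,\quad \mathbf f,\mathbf g\ge\zero .
\]
The Schur complement
$\mathbf S\triangleq\mathbf D-\mathbf g\mathbf f^{T}/\alpha$ is a Z-matrix. It is
also a P-matrix, because its principal minors are principal minors of
$\mathbf A$ divided by $\alpha$. Adding $\mathbf g/\alpha$ times the first row of
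$\mathbf A\bx\ge\zero$ to the other rows gives $\mathbf S\by\ge\zero$. Hence
$\by\ge\zero$, and then $\alpha\xi\ge\mathbf f^{T}\by\ge0$.
\end{proof}

\subsection{The invariant box}

Define the nondecreasing map $\T$ by
$\T_q(k,\bp)\triangleq(e^{R_q^{\star}}-1)\,I_q(k,\bp)$. By (\ref{eq:size}), we
have $\zero\le\WF(\bp)\le\T(\bp)$ for every $\bp\ge\zero$. By (\ref{eq:I}) and
(\ref{eq:Z}),
\begin{equation}\label{eq:row}
[\bZ_k\bp(k)-\bu(k)]_q=|H_{qq}(k)|^{2}\,\bigl(p_q(k)-\T_q(k,\bp)\bigr).
\end{equation}
Since $\bZ_k\pbar(k)=\bu(k)\ge\zero$, Lemma \ref{lem:M} gives $\pbar\ge\zero$,
and (\ref{eq:row}) gives $\T(\pbar)=\pbar$. For $\zero\le\bp\le\pbar$ it follows
that
\[
\zero\le\WF(\bp)\le\T(\bp)\le\T(\pbar)=\pbar .
\]
Thus the continuous map $\WF$ sends the box $[\zero,\pbar]$ into itself. By
Brouwer's theorem it has a fixed point, which is a GNE.

Now let $\bp^{\star}$ be any GNE. Then
$\bp^{\star}=\WF(\bp^{\star})\le\T(\bp^{\star})$, so (\ref{eq:row}) gives
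$\bZ_k(\pbar(k)-\bp^{\star}(k))\ge\zero$ for each $k$. Lemma \ref{lem:M} yields
(\ref{eq:bound}).\qed

\section{Proof of Theorem \ref{th:unique}}\label{app:unique}

(a) Let $\bw\triangleq\Bbar^{-1}\mathbf 1$, where $\mathbf 1$ is the all-ones
vector. Lemma \ref{lem:M} gives $\bw\ge\zero$, and row $q$ of
$\Bbar\bw=\mathbf 1$ reads
\[
w_q=e^{R_q^{\star}}+e^{2R_q^{\star}}\sum_{r\ne q}\widehat\beta_{qr}w_r .
\]
Hence $\bw>\zero$. Since $e^{2R_q^{\star}}\ge2e^{R_q^{\star}}-1$, we also get
$c_{\bw}<1$.

(b) By Theorem \ref{th:exist} there is a GNE $\bp^{\star}\le\pbar$. Fix
$\bp\ge\zero$ and $q\in\Omega$, and set $\ba\triangleq\bI_q(\bp)$ and
$\bb\triangleq\bI_q(\bp^{\star})$. Both $a_k$ and $b_k$ are at least
$\sigma_q^{2}(k)/|H_{qq}(k)|^{2}$, so
\[
\frac{|a_k-b_k|}{\min(a_k,b_k)}
\le\sum_{r\ne q}\frac{|H_{qr}(k)|^{2}}{\sigma_q^{2}(k)}\,|p_r(k)-p_r^{\star}(k)|
\le\sum_{r\ne q}\widehat\beta_{qr}\,
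\frac{|p_r(k)-p_r^{\star}(k)|}{I_r(k,\pbar)} .
\]
We have $\bp_q^{\star}=\W_{R_q^{\star}}(\bb)$ and $\bb\le\bI_q(\pbar)$.
Therefore (\ref{eq:lip}) and the triangle inequality give
\[
\left\|\frac{\WF_q(\bp)-\bp_q^{\star}}{\bI_q(\pbar)}\right\|_2
\le(2e^{R_q^{\star}}-1)\sum_{r\ne q}\widehat\beta_{qr}
\left\|\frac{\bp_r-\bp_r^{\star}}{\bI_r(\pbar)}\right\|_2
\le c_{\bw}\,w_q\,\|\bp-\bp^{\star}\|_{\bw}.
\]
Dividing by $w_q$ and maximizing over $q$ proves (\ref{eq:contract}). If $\bp$
is also a GNE, then $\WF(\bp)=\bp$, and (\ref{eq:contract}) forces
$\bp=\bp^{\star}$.\qed

\section{Proof of Theorem \ref{th:general} and Corollary \ref{cor:one}}
\label{app:general}

Let $\mathcal S$ be the set of pairs
$(\bp,\bl)\in\mathbb R_+^{QN}\times\mathbb R_+^{Q}$ such that
\begin{equation}\label{eq:S}
p_q(k)=\bigl(\ell_q-I_q(k,\bp)\bigr)^{+},\qquad R_q(\bp)\le R_q^{\star}
\qquad\text{for all }q\text{ and }k .
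\end{equation}

\subsection{Boundedness}

We show that $\mathcal S$ is bounded, by a normalization like the one in
\cite[Appendix A.3]{PSFW}. Suppose it is not. As $p_q(k)\le\ell_q$, there is a
sequence in $\mathcal S$ along which $t\triangleq\max_q\ell_q\to\infty$ and
$(\bp,\bl)/t$ converges to some $(\bd,\bv)$ with $\max_q v_q=1$. Then
$I_q(k,\bp)/t\to J_q(k,\bd)$, so the first relation of (\ref{eq:noiseless})
holds. It shows that $\bd\ne\zero$, because $\bd=\zero$ would give $\bv=\zero$.

Whenever $d_q(j)>0$, the ratio $p_q(j)/I_q(j,\bp)$ tends to
$d_q(j)/J_q(j,\bd)\in(0,\infty]$. The other terms of $R_q(\bp)$ are
nonnegative, so the second relation of (\ref{eq:noiseless}) follows from
(\ref{eq:S}). Thus $\bd\in\NE$, a contradiction.

Each GNE, paired with its water levels, belongs to $\mathcal S$. The set of
equilibria is therefore bounded.

\subsection{Capping the water levels}

Choose $M>0$ larger than every $\ell_q$ that occurs in $\mathcal S$. Let
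$\lambda_q(\bp)$ be the water level of $\WF_q(\bp)$. It is the smallest entry of
$\bI_q(\bp)+\WF_q(\bp)$, so it is continuous in $\bp$. Put
$\ell_q(\bp)\triangleq\min(\lambda_q(\bp),M)$. The continuous map
\[
\bp\mapsto\Bigl(\bigl(\ell_q(\bp)-I_q(k,\bp)\bigr)^{+}\Bigr)_{q,k}
\]
sends $[0,M]^{QN}$ into itself, and so has a fixed point $\bp$. Since
$\ell_q(\bp)\le\lambda_q(\bp)$, we have $\bp_q\le\WF_q(\bp)$ and hence
$R_q(\bp)\le R_q^{\star}$ for all $q$. Thus $(\bp,\bl(\bp))\in\mathcal S$, which
forces $\ell_q(\bp)<M$ for all $q$. No cap is active, so $\bp=\WF(\bp)$. This
proves Theorem \ref{th:general}.\qed

\subsection{One subchannel suffices}

Let $\bZ_k$ be a P-matrix for some $k$, and suppose that $\bd\in\NE$. The second
relation of (\ref{eq:noiseless}) gives
$d_q(k)\le(e^{R_q^{\star}}-1)J_q(k,\bd)$ for all $q$, that is,
$\bZ_k\bd(k)\le\zero$. Lemma \ref{lem:M}, applied to $-\bd(k)$, gives
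$\bd(k)=\zero$. The first relation of (\ref{eq:noiseless}) on subchannel $k$ now
gives $\bv=\zero$, and on the other subchannels it then gives $\bd=\zero$. This
contradiction shows that $\NE=\emptyset$, so Corollary \ref{cor:one} follows from
Theorem \ref{th:general}.\qed

\section{Proof of Theorems \ref{th:seq} and \ref{th:sim}}\label{app:conv}

Theorem \ref{th:sim} is (\ref{eq:contract}) with $\bp=\bp^{(n)}$.

For Theorem \ref{th:seq}, let $E_n\triangleq\|\bp^{(n)}-\bp^{\star}\|_{\bw}$. By
(\ref{eq:norm}), this is the largest of $Q$ individual errors, one for each
user. By (\ref{eq:contract}), the user who moves at step $n$ is left with an
error of at most $c_{\bw}E_n$, and the other errors do not change. Hence
$E_{n+1}\le E_n$. During steps $n,\dots,n+Q-1$ each user moves once, at some step
$m$, and afterwards its error is at most $c_{\bw}E_m\le c_{\bw}E_n$. Therefore
$E_{n+Q}\le c_{\bw}E_n$.\qed

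\begin{thebibliography}{99}

\bibitem{PSFW} J.-S. Pang, G. Scutari, F. Facchinei, and C. Wang,
``Distributed power allocation with rate constraints in Gaussian parallel
interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8,
pp.~3471--3489, 2008. Numbering refers to arXiv:cs/0702162, revision of January
2008.

\bibitem{YGC} W. Yu, G. Ginis, and J. M. Cioffi, ``Distributed multiuser power
control for digital subscriber lines,'' \emph{IEEE J. Sel. Areas Commun.},
vol.~20, no.~5, pp.~1105--1115, 2002.

\bibitem{LLM} A. Laufer, A. Leshem, and H. Messer, ``Game theoretic aspects of
distributed spectral coordination with application to DSL networks,''
arXiv:cs/0602014, 2006.

\bibitem{LP} Z.-Q. Luo and J.-S. Pang, ``Analysis of iterative waterfilling
algorithm for multiuser power control in digital subscriber lines,''
\emph{EURASIP J. Adv. Signal Process.}, article 024012, 2006.

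\bibitem{SPB} G. Scutari, D. P. Palomar, and S. Barbarossa, ``Optimal linear
precoding strategies for wideband non-cooperative systems based on game
theory---Part II: Algorithms,'' \emph{IEEE Trans. Signal Process.}, vol.~56,
no.~3, pp.~1250--1267, 2008.

\bibitem{JS} M. R. Javan and A. R. Sharafat, ``Opportunistic power control for
multi-carrier interference channels,'' arXiv:1106.5230, 2011.

\bibitem{BBMS} G. Bacci, E. V. Belmega, P. Mertikopoulos, and L. Sanguinetti,
``Energy-aware competitive power allocation for heterogeneous networks under QoS
constraints,'' arXiv:1408.7004, 2014.

\bibitem{ADY} G. Arslan, M. F. Demirkol, and S. Y\"uksel, ``On games with
coupled constraints,'' \emph{IEEE Trans. Autom. Control}, vol.~60, no.~2, 2015.

\bibitem{FM} G. J. Foschini and Z. Miljanic, ``A simple distributed autonomous
power control algorithm and its convergence,'' \emph{IEEE Trans. Veh. Technol.},
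vol.~42, no.~4, pp.~641--646, 1993.

\bibitem{Yates} R. D. Yates, ``A framework for uplink power control in cellular
radio systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~13, no.~7,
pp.~1341--1347, 1995.

\bibitem{Brouwer} L. E. J. Brouwer, ``\"Uber Abbildung von Mannigfaltigkeiten,''
\emph{Math. Ann.}, vol.~71, pp.~97--115, 1911.

\bibitem{FP} M. Fiedler and V. Pt\'ak, ``On matrices with non-positive
off-diagonal elements and positive principal minors,'' \emph{Czechoslovak Math.
J.}, vol.~12, pp.~382--400, 1962.

\end{thebibliography}

\end{document}
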